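\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Fano 4-folds of Picard rank 1 with odd cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a smooth Fano 4-fold of Picard rank~1 can have nonzero
third Betti number. We construct examples of index~1 with anticanonical
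degree 77 and $b_3=2$, and with degree 58 and $b_3=6$. Their intermediate
Jacobians are general elliptic curves and general abelian 3-folds
respectively. Each example is a smoothing of a union of two rational
4-folds, which are built from the two ends of a Sarkisov link between
Fano 3-folds.
\end{abstract}

\section{Introduction}

\subsection{Fano 4-folds, complete intersections and $b_3$}

A {\em Fano $n$-fold} in this paper is a smooth complex projective variety
$X$ of dimension $n$ whose anticanonical class is ample. Such varieties
fall into finitely many deformation families for each $n$ \cite{KMM}, but
no classification is known for $n\ge4$. We consider the case $n=4$ and
$\Pic X\cong\Z$.

If $-K_X$ is divisible in $\Pic X$, then $X$ is on the lists of
Kobayashi--Ochiai, Fujita and Mukai; see \cite{IP}. The remaining case
$\Pic X=\Z K_X$ is open, and so is the problem, studied by K\"uchle
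\cite{K97}, of deciding which numerical invariants occur.
Examples come from weighted complete intersections, from zero loci of
homogeneous bundles on Grassmannians \cite{K95} and on other homogeneous
spaces \cite{Fra}, and from Gorenstein formats \cite{Q}. Wang \cite{W}
works through known families.

One basic question of this kind is whether $X$ can have any rational
cohomology in odd degree, that is, whether $b_3(X)$ can be nonzero. Most
Fano 3-folds of Picard rank~1 have $b_3\ne0$. So does the 6-dimensional
moduli space of rank~2 bundles with fixed odd determinant on a curve of
genus~3 \cite{MN}. In dimension~4, however, the Lefschetz theorem gives
$b_3=0$ for every smooth complete intersection of ample divisors in a
rational homogeneous space, and $b_3=0$ holds throughout the lists with
$-K_X$ divisible. The closest earlier result we know is that of Ottem and
Rennemo \cite{OR}, who construct Fano 4-folds of Picard rank~1 with
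2-torsion in $H^3(X,\Z)$. We know of no example in the literature with
Picard rank~1 and $H^3(X,\Q)\ne0$.

\subsection{The aims of this paper}

We answer this question by constructing examples.

\begin{thm}\label{th!main}
For $g=1$ and for $g=3$ there is a Fano 4-fold $X$ with $\Pic X=\Z K_X$
and $b_3(X)=2g$. Its anticanonical system is free, and its invariants are
as follows:
\[
\begin{array}{c|cc|cccc}
 & (-K_X)^4 & h^0(-K_X) & h^{1,1} & h^{1,2} & h^{1,3} & h^{2,2}\\
\hline
g=1 & 77 & 22 & 1 & 1 & 0 & 10\\
g=3 & 58 & 18 & 1 & 3 & 0 & 10
\end{array}
\]
\end{thm}

Since $h^{3,0}(X)=0$, the intermediate Jacobian $J(X)$ attached to
$H^3(X)$ is an abelian variety of dimension $g$, polarised by $-K_X$.
It varies as much as it can.

\begin{thm}\label{th!jac}
In each case of Theorem~\ref{th!main} there is a family of such 4-folds
whose intermediate Jacobians are dense in a moduli space of polarised
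abelian varieties of dimension~$g$.
\end{thm}

We prove these in \S\ref{s!glue} and \S\ref{s!jac} respectively.
We do not know which other values of $b_3$ occur, nor whether each row of
the table is realised by only one deformation family.

\subsection{Summary of the construction}\label{s!summary}

Throughout the paper
\[
(d,g)=(7,1)\quad\text{or}\quad(8,3).
\]
A general curve $\Ga\subset\P^4$ of degree $d$ and genus $g$ lies on a
smooth quadric $Q$. Blowing it up starts a Sarkisov link
\[
Q\longleftarrow D\dashrightarrow D^+\longrightarrow V',
\]
where the middle map flops the $e$ trisecant lines of $\Ga$, and the last
map is the blowup of a curve $\Ga'$ in a Fano 3-fold $V'$. In turn, $V'$
is a divisor in a Fano 4-fold $W'$. The data are
\begin{equation}\label{eq!data}
\begin{array}{c|c|ccc|cc}
(d,g) & e & V' & \text{index }r & W' & b_4(W') & h^0(\cO_{W'}(1))\\
\hline
(7,1) & 7 & V_5 & 2 & W_5 & 2 & 8\\
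(8,3) & 8 & \text{quadric} & 3 & \P^4 & 1 & 5
\end{array}
\end{equation}
where $V_5\subset W_5$ are the smooth linear sections of $\Gr(2,5)$ of
dimensions 3 and~4.

Thus $D^+$ is a divisor in two different 4-folds: one is
$Y'=\Bl_{\Ga'}W'$, and the other is a small modification $Y^+$ of
$\Bl_\Ga\P^4$. What singles out these two links is that the two normal
bundles of $D^+$ are dual to one another. The union $Y^+\cup Y'$ then
smooths to $X$. The Picard rank drops from 2 to~1 in the smoothing, while
$H^1(\Ga)$ survives as $H^3(X)$.

Smoothing of normal crossing varieties goes back to Friedman \cite{Fri}
and Kawamata--Namikawa \cite{KN}. Tziolas \cite{Tz} treats the Fano case,
and Lee \cite{Lee} uses the method to make Calabi--Yau 3-folds of Picard
rank~1. The anticanonical class of $Y^+\cup Y'$ is not ample, so we prove
the version we need in \S\ref{s!smooth}. The idea of realising a
birational map inside a variety of one dimension more is familiar from
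birational cobordism \cite{Wl}.

Links of this type are tabulated by Cutrone and Marshburn \cite{CM}, and
we make no claim to the two links themselves. We need precise information
on their flopping curves, so in \S\S\ref{s!curves}--\ref{s!links} we
derive them in full, using K3 surfaces as in \cite{ACM} and the numerical
method of Takeuchi \cite{Tak}.

\section{Smoothing a union of two varieties}\label{s!smooth}

We use the logarithmic Akizuki--Nakano vanishing theorem for
$\Q$-divisors \cite{AMPW} (see also \cite[\S6]{EV}), in its Serre dual
form. Let $Y$ be a smooth projective $n$-fold, $D\subset Y$ a smooth
divisor, and $L$ an ample $\Q$-divisor whose fractional part is supported
on $D$. Then
\begin{equation}\label{eq!AN}
H^q\bigl(Y,\Omega^p_Y(\log D)(\lceil L\rceil-D)\bigr)=0
\qquad\text{for }p+q>n.
\end{equation}

\begin{prop}\label{p!smooth}
Let $Y_1$ and $Y_2$ be smooth projective $n$-folds, each containing the
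smooth connected variety $D$ as a divisor. Set $A_i=-K_{Y_i}-D$, and
suppose that
\begin{enumerate}
\item[(i)] $H^1(D,\cO_D)=H^2(D,\cO_D)=0$;
\item[(ii)] $N_{D/Y_1}\otimes N_{D/Y_2}\cong\cO_D$;
\item[(iii)] $mA_1+D$ and $mA_2-D$ are ample for some integer $m\ge2$.
\end{enumerate}
Then $X_0=Y_1\cup_DY_2$ is the central fibre of a projective family $\cX$
over a disc, with smooth total space, whose other fibres $X_t$ are Fano
$n$-folds with
\begin{equation}\label{eq!deg}
(-K_{X_t})^n=A_1^n+A_2^n,\qquad
h^0(-K_{X_t})=\chi(Y_1,A_1)+\chi(Y_2,A_2-D).
\end{equation}
\end{prop}

\begin{proof}
Write $\cT^i=\mathcal Ext^i(\Omega^1_{X_0},\cO_{X_0})$. Along $D$ the
space $X_0$ is locally the hypersurface $xy=0$. Hence $\cT^i=0$ for
$i\ge2$, and $\cT^1\cong N_{D/Y_1}\otimes N_{D/Y_2}\cong\cO_D$; see
\cite{Fri}. A local section of $\cT^0$ is a pair of vector fields on
$Y_1$ and $Y_2$ that are tangent to $D$ and agree on $D$. So there are
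exact sequences
\begin{gather*}
0\to T_{Y_2}(-D)\to\cT^0\to T_{Y_1}(-\log D)\to0,\\
0\to T_{Y_2}(-\log D)(-D)\to T_{Y_2}(-D)\to\cO_D\to0.
\end{gather*}
Now $T_{Y_i}(-\log D)\cong\Omega^{n-1}_{Y_i}(\log D)(A_i)$. Applying
\eqref{eq!AN} to $L=A_1+\frac1mD$ on $Y_1$ and to $L=A_2-\frac1mD$ on
$Y_2$ gives
\[
H^2\bigl(T_{Y_1}(-\log D)\bigr)=0,\qquad
H^2\bigl(T_{Y_2}(-\log D)(-D)\bigr)=0.
\]
Together with (i), this shows that $H^2(\cT^0)=H^1(\cT^1)=0$.

By the local-to-global spectral sequence,
$\Ext^2(\Omega^1_{X_0},\cO_{X_0})=0$ and the map
$\Ext^1(\Omega^1_{X_0},\cO_{X_0})\to H^0(\cT^1)=\C$ is onto. The
Kuranishi space of $X_0$ is therefore smooth, and it contains a disc whose
tangent vector has nonzero image in $H^0(\cT^1)$. Over this disc the
family $\cX$ has local equation $xy=t\cdot(\text{unit})$ along $D$. After
shrinking the disc, $\cX$ and the fibres $X_t$ with $t\ne0$ are smooth.

By adjunction $-K_\cX|_{Y_i}=A_i$. The divisor $-mK_\cX+Y_2$ restricts to
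$mA_1+D$ on $Y_1$ and to $mA_2-D$ on $Y_2$. It is thus ample on $X_0$, and
relatively ample after shrinking again. On $X_t$ with $t\neq 0$ it
restricts to $-mK_{X_t}$, so $X_t$ is Fano. Finally \eqref{eq!deg} follows
from the constancy of intersection numbers and Euler characteristics,
Kodaira vanishing on $X_t$, and the sequence
\begin{equation}\label{eq!antican}
0\to\cO_{Y_2}(A_2-D)\to\omega_{X_0}^{-1}\to\cO_{Y_1}(A_1)\to0.
\end{equation}
\end{proof}

\begin{lem}\label{l!hodge}
Suppose in addition that $H^*(Y_2,\Q)\to H^*(D,\Q)$ is onto. Then the limit
Hodge structure on $H^k(X_t,\Q)$ is pure, and it is the middle cohomology of
\begin{equation}\label{eq!weight}
H^{k-2}(D)(-1)\longrightarrow H^k(Y_1)\oplus H^k(Y_2)\longrightarrow H^k(D).
\end{equation}
Moreover
\begin{equation}\label{eq!hpq}
h^{p,q}(X_t)=h^{p,q}(Y_1)+h^{p,q}(Y_2)-h^{p,q}(D)-h^{p-1,q-1}(D).
\end{equation}
\end{lem}

\begin{proof}
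The complexes \eqref{eq!weight}, whose maps are the Gysin and restriction
maps up to sign, are the rows of the $E_1$ page of Steenbrink's weight
spectral sequence \cite{St}. The second map is onto for all $k$, so by
Poincar\'e duality the first is injective for all $k$. Only the middle
column survives to $E_2$, which proves the first claim. The limit Hodge
filtration has the same dimensions as the Hodge filtration of $X_t$, and
\eqref{eq!hpq} follows.
\end{proof}

\section{The curves and their trisecant lines}\label{s!curves}

\subsection{A K3 surface through the curve}

Let $\La=\Z H\oplus\Z\Ga$ be the even lattice with
\[
H^2=6,\qquad H\cdot\Ga=d,\qquad \Ga^2=2g-2,
\]
and set $A=3H-\Ga$. We record some products:
\begin{equation}\label{eq!products}
\begin{array}{c|cccccc}
(d,g)&\det\La&A^2&A\cdot H&(H-\Ga)^2&(A-H)^2&(2A-H)^2\\
\hline
(7,1)&-49&12&11&-8&-4&10\\
(8,3)&-40&10&10&-6&-4&6
\end{array}
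\end{equation}

\begin{lem}\label{l!lattice}
No element of $\La$ has square $\pm2$. If $g=3$ there is no nonzero
isotropic element. If $g=1$ the isotropic elements are the multiples of
$\Ga$ and of $7H-3\Ga$. These two have products $7$ and $21$ with $H$, and
products $21$ and $14$ with $A$, respectively.
\end{lem}

\begin{proof}
Half the square of $xH-y\Ga$ is $x(3x-7y)$ if $g=1$, and is
$2(y-2x)^2-5x^2$ if $g=3$. The first is not $\pm1$ because
$3\not\equiv\pm1\bmod7$. The second is not $\pm1$ modulo~5, and it vanishes
only at the origin because 10 is not a square. The rest is immediate.
\end{proof}

Since $\La$ is even of signature $(1,1)$, there is a projective K3 surface
$S$ with $\Pic S\cong\La$ \cite[Corollary~2.9]{Mo}. We choose the sign of
the isomorphism so that $H$ lies in the positive cone.

\begin{lem}\label{l!K3}
Any such surface $S$ has the following properties.
\begin{enumerate}
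\item[(a)] $|H|$ embeds $S$ in $\P^4$ as the intersection of a smooth
quadric $Q$ and a cubic.
\item[(b)] The general member of $|\Ga|$ is a smooth curve of degree $d$
and genus $g$ that spans $\P^4$.
\item[(c)] $A$ is ample and free, and $H^1(S,kA-H)=0$ for all $k\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the results of Saint-Donat \cite{SD}. There are no $(-2)$-curves on
$S$. So every effective class is nef and free, and every class $M$ with
$M^2>0$ and $M\cdot H>0$ is ample.

No isotropic class has $H$-degree 1 or~2, so $H$ is very ample, and it
embeds $S$ as a $(2,3)$ complete intersection. A singular quadric $Q$
would contain a plane. That plane would meet $S$ in a plane cubic, which
is an isotropic class of degree~3, contrary to Lemma~\ref{l!lattice}. This
proves (a).

The class $\Ga$ is primitive, and is effective by Riemann--Roch, so its
general member is smooth and irreducible. It spans $\P^4$ because $H-\Ga$
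has negative square and so is not effective. This proves (b).

By \eqref{eq!products}, $A$ and $2A-H$ are ample, which gives (c) apart
from the case $k=1$. As $(A-H)^2=-4$, neither $A-H$ nor $H-A$ is effective
and $\chi(S,A-H)=0$. Thus $H^1(S,A-H)=0$ too.
\end{proof}

\subsection{Choosing the curve}

By a {\em trisecant} of $\Ga\subset\P^4$ we mean a line that meets $\Ga$
in a scheme of length~3.

\begin{prop}\label{p!curve}
Let $\Ga\subset\P^4$ be a very general smooth nondegenerate curve of degree
$d$ and genus $g$, and let $Y=\Bl_\Ga\P^4$. Then
\begin{enumerate}
\item[(a)] $\Ga$ lies on a smooth K3 surface $S\subset\P^4$ of degree~6 with
$\Pic S=\Z H\oplus\Z\Ga$;
\item[(b)] the strict transform $\ell\subset Y$ of any trisecant has normal
bundle $\cO(-1)^{\oplus3}$.
\end{enumerate}
\end{prop}

\begin{proof}
Such a curve is given by an abstract curve $\Ga$, a line bundle $L$ of
degree $d$ and five sections of $L$. Since $d\ge2g+2$, every $L$ is
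nonspecial and very ample. So these curves form an irreducible family
$\cH$, which dominates the moduli space of curves of genus $g$.

(a) Start with $\Ga_0\subset S_0$ as in Lemma~\ref{l!K3}. Since $S_0$ is a
complete intersection,
$H^1(\P^4,I_{\Ga_0}(k))=H^1(S_0,kH-\Ga_0)$, and this vanishes for $k=2,3$
by Lemma~\ref{l!K3}(c). Hence the triples consisting of a curve, a quadric
containing it and a cubic containing it form a vector bundle over a Zariski
neighbourhood of $\Ga_0$ in $\cH$. A very general triple defines a smooth
surface $S$ whose Picard lattice injects into $\Pic S_0$ by
specialisation. It contains $H$ and $\Ga$, so it equals $\La$.

(b) Fix $\Ga$ and $L$. Let $L^{[3]}$ be the rank~3 bundle on the symmetric
cube $\Ga^{(3)}$ whose fibre at $Z$ is $H^0(L|_Z)$. It is generated by
$H^0(\Ga,L)$ because $d-3>2g-2$. Five sections of $L$ give a map
$\cO^{\oplus5}\to L^{[3]}$. Its degeneracy scheme $T$ parametrises
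collinear triples and has expected codimension~3. For general sections,
Kleiman transversality \cite{Kl} shows that $T$ is finite and reduced
(possibly empty), and contains no divisor with a repeated point. These
conditions hold on a dense open subset of $\cH$.

So a trisecant $\bar\ell$ meets $\Ga$ in three distinct points $p_i$, and is
not tangent to $\Ga$ there. In local coordinates one sees that $N_{\ell/Y}$
is the subsheaf of $N_{\bar\ell/\P^4}=\cO(1)^{\oplus3}$ of sections whose
value at each $p_i$ lies in the image of $T_{p_i}\Ga$. In particular it has
degree $-3$. A global section moves $\bar\ell$ to first order together with
three points of $\Ga$ on it, and so defines a tangent vector to $T$. That
vector is zero, so the section vanishes at all three $p_i$ as a section of
$\cO(1)^{\oplus3}$, and is zero. A bundle on $\P^1$ of rank~3 and degree
$-3$ with no sections is $\cO(-1)^{\oplus3}$.
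\end{proof}

From now on we fix $\Ga\subset S\subset Q\subset\P^4$ as in
Proposition~\ref{p!curve} and Lemma~\ref{l!K3}.

\section{The two Sarkisov links}\label{s!links}

\subsection{The flopping curves}

On $Y=\Bl_\Ga\P^4$ write $H$ for the hyperplane class, $E$ for the
exceptional divisor, and $D\cong\Bl_\Ga Q$ for the strict transform of $Q$.
Then $D\sim2H-E$ and $K_Y=-5H+2E$, so
\[
A:=-K_Y-D=3H-E=D+H.
\]
We use the same letters for the restrictions of these classes to $D$. Thus
$A=-K_D$, and the strict transform of $S$ is a member of $|{-K_D}|$
isomorphic to $S$. Restriction to $S$ identifies $\Pic D$ with $\La$, and
sends $H$, $E$, $A$ to $H$, $\Ga$, $A$. The product of $M$ and $M'$ in $\La$
is the intersection number $A\cdot M\cdot M'$ on $D$.

\begin{lem}\label{l!flopping}
The system $|A|$ is free on $Y$, and $H^0(Y,A)\to H^0(D,A)$ is onto. There
are finitely many irreducible curves $\ell_1,\dots,\ell_e\subset Y$ with
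$A\cdot\ell_i=0$. They are disjoint, they lie in $D$, and they are strict
transforms of trisecants.
\end{lem}

\begin{proof}
Since $A|_S$ is free and $H^1(D,\cO_D)=0$, the class $A$ is free on $D$. Its
sections extend to $Y$ because $H^1(Y,H)=0$, and $|D+H|$ has no base points
off $D$. This proves the first claim.

Let $C$ be a curve with $A\cdot C=0$. As $A$ is ample on the fibres of
$E\to\Ga$, we have $H\cdot C>0$. Hence $D\cdot C<0$ and $C\subset D$.

Let $\varphi\colon D\to\bar D$ be the birational contraction defined by $A$.
A prime divisor $F\subset D$ restricts to a nonzero effective class on $S$,
where $A$ is ample, so $A^2\cdot F>0$. Thus $\varphi$ contracts no divisor,
and only finitely many curves.

We have $H^1(D,-H)=0$. By Lemma~\ref{l!K3}(c) and the sequences
\[
0\to\cO_D((k-1)A-H)\to\cO_D(kA-H)\to\cO_S(kA-H)\to0,
\]
induction gives $H^1(D,kA-H)=0$ for all $k\ge0$. Taking $k$ large shows that
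$R^1\varphi_*\cO_D(-H)=0$.

Let $Z$ be a 1-dimensional fibre of $\varphi$ with its reduced structure.
The functor $R^2\varphi_*$ vanishes, so $H^1(Z,-H)=0$. Also $H^0(Z,-H)=0$,
because $H$ is ample on $Z$. By Riemann--Roch, and since $Z$ is connected,
\[
H\cdot Z=\chi(\cO_Z)\le1.
\]
So $Z$ is irreducible and is the strict transform of a line. That line is a
trisecant since $E\cdot Z=3$. Distinct fibres are disjoint, which completes
the proof.
\end{proof}

We allow $e=0$ until we compute $e$ in Proposition~\ref{p!link}.

By Proposition~\ref{p!curve}(b), blowing up the $\ell_i$ in $Y$ gives
exceptional divisors $G_i\cong\P^1\times\P^2$ with normal bundle
$\cO(-1,-1)$. By \cite{FN} we may contract these along the other projection.
This gives a compact complex manifold $Y^+$ in which each $\ell_i$ is
replaced by a plane $\Pi_i$. We identify divisor classes on $Y$ and $Y^+$ by
strict transform, and write $D^+\subset Y^+$ for the strict transform of $D$.

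\begin{lem}\label{l!flip}
The class $A=-K_{Y^+}-D^+$ is free on $Y^+$, and $mA+D^+$ is ample for
$m\gg0$. The divisor $D^+$ is smooth, it is the Atiyah flop of $D$ in the
$\ell_i$, and
\[
N_{D^+/Y^+}=A-H.
\]
\end{lem}

\begin{proof}
The contraction $Y\to\bar Y$ defined by $A$ induces a morphism
$Y^+\to\bar Y$ whose positive dimensional fibres are the $\Pi_i$, and $A$ is
pulled back from $\bar Y$ on both sides. Since $D\cdot\ell_i=-1$, we have
$D^+|_{\Pi_i}=\cO(1)$. So $D^+$ is ample over $\bar Y$, and $mA+D^+$ is ample
for large $m$.

The normal bundle of $\ell_i$ in $D$ is the kernel of a surjection
$\cO(-1)^{\oplus3}\to\cO(-1)$, so it is $\cO(-1)^{\oplus2}$. The strict
transform of $D$ on the common blowup is the blowup of $D$ along the $\ell_i$,
and it meets $G_i$ transversally in $\P^1\times(\text{line})$. Hence $D^+$
meets $\Pi_i$ transversally in that line, and is the flop of $D$. Finally
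$D^+\sim A-H$ on $Y^+$.
\end{proof}

\subsection{The other end of the link}

The flop is an isomorphism near $S$, because $A\cdot\ell_i=0$ and $A$ is
ample on $S$. So $\Pic D^+=\La$, with product again given by
$A\cdot M\cdot M'$. We also have $h^{1,2}(D^+)=h^{1,2}(D)=g$, and the usual
formula for an Atiyah flop gives
\begin{equation}\label{eq!H3}
H^3=2-e\quad\text{on }D^+.
\end{equation}

\begin{prop}\label{p!link}
The 3-fold $D^+$ is the blowup of a smooth curve $\Ga'$ of degree $d$ and
genus $g$ in a Fano 3-fold $V'$, where $V'$ and $e$ are as in
\eqref{eq!data}. The ample generator of $\Pic V'$ pulls back to
\begin{equation}\label{eq!key}
H'=2A-H.
\end{equation}
\end{prop}

\begin{proof}
The 3-fold $D^+$ is smooth and projective of Picard rank~2, and
$-K_{D^+}=A$ is nef and big. One of its two extremal rays is spanned by the
flopped curves, or by the fibres of $D\to Q$ if $e=0$. The other ray is
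$K$-negative, and we run through Mori's list \cite{Mori} for its contraction
$\psi$, using Lemma~\ref{l!lattice} each time.

If $\psi$ is a del Pezzo fibration, its fibre $F$ is isotropic in $\La$, and
its product with $A$ is $K_F^2\le9$. This is impossible. If $\psi$ is a conic
bundle, its base is $\P^2$, and the pullback of a line has square~2 in $\La$.
If $\psi$ contracts a divisor to a point, that divisor has square $-2$ in
$\La$. These are impossible too.

So $\psi$ is the blowup of a smooth curve $\Ga'$, of degree $d'$ and genus
$g'$, in a smooth 3-fold $V'$ of Picard rank~1. This $V'$ is Fano since
$-K_{V'}$ is big. The exceptional divisor $E'$ has square $2g'-2$ in $\La$,
and $g'+h^{1,2}(V')=g$. The lattice excludes $g'=0$ and $g'=2$, and also
$g'=1$ when $g=3$. Thus $g'=g$ and $h^{1,2}(V')=0$.

By the classification of Fano 3-folds \cite[\S12.2]{IP}, the index $r$ and
degree $\delta=H'^3$ of $V'$ satisfy
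\[
(r,\delta)\in\{(4,1),\ (3,2),\ (2,5),\ (1,22)\}.
\]
We have $A=rH'-E'$, and the Gram matrix of $\La$ in the basis $H',E'$ is
$\left(\begin{smallmatrix}r\delta&d'\\d'&2g-2\end{smallmatrix}\right)$.
Also $H'\ne H$: if $e>0$ then $H$ is not nef on $D^+$, and if $e=0$ it
defines the other contraction.

\paragraph{The case $g=1$.}
The determinant gives $d'=7$. Then $12=A^3=r^3\delta-14r$, so $r=2$ or~3.
The class $E'$ is isotropic, and its product with $A$ is $7r$. If $r=3$, this
forces $E'=E$ and $H'=H$, which is excluded. So $r=2$, $V'=V_5$ and
$E'=7H-3E$. Hence $H'=\frac12(A+E')=2A-H$.

\paragraph{The case $g=3$.}
The determinant gives $d'^2=40+4r\delta$, which is one of $56$, $64$, $80$,
$128$. So $V'$ is a quadric and $d'=8$. In $\La$, the class $H'$ then has
square~6 and product 10 with $A$. Exactly two elements of $\La\otimes\Q$ have
these properties, namely $H$ and $2A-H$. Hence $H'=2A-H$ again.

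\medskip
To find $e$, expand $H^3=(2A-H')^3$ on $D^+$. The numbers
$(A^3,A^2H',AH'^2,H'^3)$ are $(12,13,10,5)$ for $g=1$ and $(10,10,6,2)$ for
$g=3$. So $H^3=-5$ or $-6$, and \eqref{eq!H3} gives $e=7$ or~8 respectively.
\end{proof}

\section{Gluing and the proof of Theorem~\ref{th!main}}\label{s!glue}

\subsection{The second component}

Embed $V'$ in the 4-fold $W'$ of \eqref{eq!data}, with hyperplane class $H'$.
In both cases $V'\sim(r-1)H'$ and $-K_{W'}=(2r-1)H'$. Let
$Y'=\Bl_{\Ga'}W'$, with exceptional divisor $E'$. By
Proposition~\ref{p!link}, the strict transform of $V'$ is a copy of $D^+$.
Its class is $(r-1)H'-E'$, and
\[
A':=-K_{Y'}-D^+=rH'-E'=D^++H'.
\]
The class $A'$ restricts to the free class $A$ on $D^+$, and
$H^1(Y',H')=0$. As in Lemma~\ref{l!flopping}, it follows that
$H^0(Y',A')\to H^0(D^+,A)$ is onto and that $A'$ is free.

We check the hypotheses of Proposition~\ref{p!smooth} for $Y_1=Y^+$ and
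$Y_2=Y'$, glued along $D^+$. Condition (i) holds because $D^+$ is rational.
For (ii), Lemma~\ref{l!flip} and \eqref{eq!key} give
\[
N_{D^+/Y^+}+N_{D^+/Y'}=(A-H)+(A-H')=0.
\]
For (iii), $mA+D^+$ is ample on $Y^+$ for $m\gg0$ by Lemma~\ref{l!flip}. On
$Y'$ we have $mA'-D^+=(m-1)A'+H'$. Both $A'$ and $H'$ are free, and $A'$ is
positive on the curves that $H'$ contracts. So this class is ample for all
$m\ge2$.

Therefore $X_0=Y^+\cup Y'$ smooths to a Fano 4-fold $X=X_t$.

\subsection{The Hodge numbers}\label{s!hodge}

The rational cohomology of $D^+=\Bl_{\Ga'}V'$ is spanned by the powers of $H'$
and by classes obtained from $H^*(\Ga')$ by pulling back to the exceptional
divisor and pushing forward. The same construction on $Y'$ extends all of
these, because $E'$ meets $D^+$ transversally. So Lemma~\ref{l!hodge} applies.

Write $[Z]=\sum h^{p,q}(Z)u^pv^q$ and $w=uv$. The blowup formula gives
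\begin{align*}
[Y^+]&=[\P^4]+(w+w^2)[\Ga]+ew^2,\\
[Y']&=[W']+(w+w^2)[\Ga'],\\
[D^+]&=1+w+w^2+w^3+w[\Ga'],
\end{align*}
where $[W']=1+w+b_4(W')w^2+w^3+w^4$. By \eqref{eq!hpq},
\begin{align*}
[X]&=[Y^+]+[Y']-(1+w)[D^+]\\
&=1+w^4+(w+w^2)[\Ga]+\bigl(e+b_4(W')-1\bigr)w^2.
\end{align*}
Now $[\Ga]=1+gu+gv+w$, and $e+b_4(W')-1=8$ in both cases. Thus
\[
h^{1,1}(X)=1,\qquad h^{1,2}(X)=g,\qquad h^{1,3}(X)=0,\qquad h^{2,2}(X)=10.
\]

\subsection{The anticanonical system}

The numbers $A^4$ and $h^i(A)$ are the same on $Y^+$ as on $Y$, since the two
classes have the same pullback to the common blowup. On $Y$, repeated use of
$A=D+H$ gives
\[
A^4=(A^3+A^2H+AH^2+H^3)\cdot D+H^4,
\]
and there is the same formula on $Y'$. So \eqref{eq!deg} reads
\[
(-K_X)^4=
\begin{cases}
(12+11+6+2+1)+(12+13+10+5+5)=77&\text{if }g=1,\\
(10+10+6+2+1)+(10+10+6+2+1)=58&\text{if }g=3.
\end{cases}
\]
The Picard group of a Fano variety is torsion free, and here it has rank~1.
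Both degrees are squarefree, so $\Pic X=\Z K_X$.

Next, $\chi(D,A)=\frac12A^3+3$ is 9 or~8. By \eqref{eq!deg},
\[
h^0(-K_X)=\chi(Y,H)+\chi(D,A)+\chi(Y',H'),
\]
which is $5+9+8=22$ if $g=1$ and $5+8+5=18$ if $g=3$.

Finally, $A$ and $A'$ are free on $Y^+$ and $Y'$, and their sections both
surject onto $H^0(D^+,A)$. Hence $\omega_{X_0}^{-1}$ is free. We have
$H^1(D,A)=0$ by Kawamata--Viehweg vanishing, so $H^1(Y,A)=0$, and then
$H^1(X_0,\omega_{X_0}^{-1})=0$ by \eqref{eq!antican}. All sections therefore
extend to nearby fibres, and $|{-K_X}|$ is free for small $t$.
Theorem~\ref{th!main} is proved.

\section{Intermediate Jacobians and Calabi--Yau sections}\label{s!jac}

\subsection{The proof of Theorem~\ref{th!jac}}

The restriction $H^3(Y',\Q)\to H^3(D^+,\Q)$ is an isomorphism, and
$H^1(D^+)=0$. By Lemma~\ref{l!hodge}, the limit Hodge structure on
$H^3(X_t,\Q)$ is pure and isomorphic to $H^3(Y^+,\Q)\cong H^1(\Ga,\Q)(-1)$.
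So as $t\to0$, the polarised abelian variety $J(X_t)$ converges to one that is
isogenous to $J(\Ga)$.

By \cite{KMM}, the 4-folds with the properties listed in
Theorem~\ref{th!main} for a given $g$ are parametrised by finitely many smooth
irreducible varieties. Each of these has a period map to a moduli space of
polarised abelian varieties of dimension $g$, and this map is algebraic
\cite{Bo}. Suppose that none of the period maps is dominant. Then the
principally polarised abelian varieties that are isogenous to a point in the
closure of one of the images lie in a countable union of proper subvarieties
of $\mathcal A_g$. Jacobians are dense in $\mathcal A_1$ and in
$\mathcal A_3$, and $\Ga$ is very general, so we may take $J(\Ga)$ outside
this union. This contradicts the previous paragraph, and proves
Theorem~\ref{th!jac}.

\subsection{Anticanonical sections}

\begin{cor}
A general $Z\in|{-K_X}|$ is a simply connected Calabi--Yau 3-fold whose Picard
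group is generated by $M=-K_X|_Z$, and
\[
\bigl(M^3,\ c_2(Z)\cdot M,\ c_3(Z)\bigr)=
\begin{cases}
(77,\ 98,\ -70)&\text{if }g=1,\\
(58,\ 88,\ -68)&\text{if }g=3.
\end{cases}
\]
\end{cor}

\begin{proof}
The first claims follow from the Bertini and Lefschetz theorems. The value of
$c_2(Z)\cdot M$ comes from Riemann--Roch, which gives
$h^0(-K_X)-1=\frac16M^3+\frac1{12}c_2(Z)\cdot M$.

Write $c_i=c_i(X)$. By adjunction, $c_2(Z)\cdot M=c_1^2c_2$ and
$c_3(Z)=c_1c_3-c_1^2c_2$. The formula of Libgober and Wood \cite{LW} for a
4-fold is
\[
c_1c_3=6\sum_{p,q}(-1)^{p+q}(p-2)^2h^{p,q}-2c_4.
\]
By \S\ref{s!hodge} this equals $6(10-2g)-2(14-4g)=32-4g$, which gives $c_3(Z)$.
\end{proof}

\end{document}
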